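\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\Nx{\nabla}
\def\Dx{\Delta}
\def\eb{\varepsilon}
\def\al{\alpha}
\def\la{\lambda}
\def\ka{\kappa}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Rey{\mathrm{Re}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Attractor Dimension for Boundary-Driven Flows]
{Sharpness of the $\Rey^{3/2}$ Bound on the Attractor Dimension for the
Boundary-Driven 2D Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

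\begin{document}

\begin{abstract}
We study a viscous incompressible fluid in a disc, driven by a
tangential wall velocity of size $\Rey$. The dimension of the global
attractor is known to be at most $C\,\Rey^{3/2}$. We show that this order
is attained by time-periodic data for which the time derivative of the
wall velocity and the body force are arbitrarily small. For steady wall
velocities and no force, we show that the Lyapunov dimension attains the
order $\Rey^{3/2}$ and that the Hausdorff dimension can exceed $c\,\Rey$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We consider the Navier-Stokes system in the unit disc
$D\subset\R^2$,
\begin{equation}\label{a1}
u_t-\Dx u+(u\cdot\Nx)u+\Nx p=f,\qquad \dv u=0,\qquad x\in D,\ t>0,
\end{equation}
\begin{equation}\label{a2}
u=g(\theta,t)\,e_\theta,\qquad x\in\partial D,\ t>0.
\end{equation}
The wall velocity $g$ and the force $f$ are smooth, and are either
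steady or periodic in time with a common period. Since the viscosity and
the radius equal one, a bound $|g|\le\Rey$ defines the Reynolds number.
We denote by $\cA$ the global attractor of the period map.\\

The first estimates of the dimension of $\cA$ for boundary-driven flows
were exponential in $\Rey$. Miranville and Wang \cite{MW1} replaced them
by $C\,\Rey^{3/2}$, and treated time-dependent wall velocities in
\cite{MW2}. Shear flows in a channel were studied by Doering and Wang
\cite{DW}. Brown, Perry and Shen \cite{BPS} proved the bound
$C\,\Rey^{3/2}$ in Lipschitz domains for steady tangential data that are
merely bounded.\\

For flows driven by a body force, lower bounds that match or nearly match
the upper ones are known on the torus \cite{CFT}, \cite{Liu} and, in terms
of the $H^{-1}$ norm of the force, in bounded domains \cite{KISZ}. They
come from unstable eddies that fill the domain. A wall can stir the fluid
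on the scale $1/\Rey$ only in a thin layer, where there is room for about
$\Rey$ such eddies. Kraichnan's count of the degrees of freedom in the
bulk is also of order $\Rey$. This raises the question whether the
exponent $3/2$ is an artifact of the method. We know of no lower bound in
the literature that decides it.\\

In this paper we show that the exponent is sharp. There are absolute
constants $c,C>0$ such that, for all large $\Rey$ and every
$\eta\in(0,1]$,
\begin{equation}\label{main}
c\,\Rey^{3/2}\le\sup\dim_H\cA\le\sup\dim_f\cA\le C\,\Rey^{3/2}.
\end{equation}
Here $\dim_H$ and $\dim_f$ are the Hausdorff and fractal dimensions, and
the suprema are over the time-periodic data with
\begin{equation}\label{class}
|g|\le\Rey,\qquad |g_t|\le\eta,\qquad |f|\le\eta
\end{equation}
(Theorems \ref{up} and \ref{low}). For steady $g$ and $f=0$, that is for
$\eta=0$, we prove less. The largest Lyapunov dimension is of exact order
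$\Rey^{3/2}$, so no volume contraction argument can improve the known
bound, but our lower bound on $\dim_H\cA$ is only $c\,\Rey$ (Theorem
\ref{steady}).\\

We construct a steady flow with about $\Rey$ modes that grow at rates of
order $\Rey^2$. The first $N$ interior modes decay at a total rate of
order $N^2$, so $N$-dimensional volumes expand until
$N\approx\Rey^{3/2}$. A slow modulation of the wall velocity and a very
small force then share this expansion equally among $N$ Floquet
multipliers.\\

The sharing of exponents follows ideas of Bonatti, D\'{\i}az and Pujals
\cite{BDP} and of Bochi and Bonatti \cite{BB} for diffeomorphisms. Turaev
and Zelik \cite{TZ} obtained lower bounds for attractors from the Lyapunov
dimension by means of homoclinic bifurcations. In \cite{BDP} and \cite{BB}
the derivative along an orbit can be perturbed at will, by Franks' lemma
\cite{Fr}. Here only the flow itself can be changed, and Section
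\ref{sctrl} supplies a substitute for that lemma.

\section{Preliminary}

\noindent The following notation is used in a disc of any radius $R$.

\begin{itemize}
\item $(r,\theta)$ are polar coordinates, $y=R-r$,
$x^\perp=(-x_2,x_1)$ and $\Nx^\perp=(-\partial_2,\partial_1)$. Real and
imaginary parts are written $\Re$ and $\Im$.

\item $\mathcal V$ is the set of smooth compactly supported divergence
free fields, and $H$ is its closure in $L^2$, with norm $\|\cdot\|$. We
complexify $H$ when discussing spectra, and count eigenvalues with
algebraic multiplicity.

\item $P$ is the Helmholtz-Leray projection, $A$ is the Stokes operator,
and $B_uv=P((u\cdot\Nx)v+(v\cdot\Nx)u)$. For regular $u,v,z\in H$,
\begin{equation}\label{forms}
(B_uv,z)=-\int(u\otimes v+v\otimes u):\Nx\bar z
=\int(u^\perp\curl v+v^\perp\curl u)\cdot\bar z .
\end{equation}

\item $H_m$ consists of the fields in $H$ with stream function of the
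form $\psi(r)e^{im\theta}$. The eigenvalues of $A$ on $H_m$ are
$z_{m,l}^2/R^2$, where $z_{m,l}$ is the $l$-th positive zero of the Bessel
function $J_{|m|+1}$. The corresponding vorticities are multiples of
$J_{|m|}(z_{m,l}r/R)e^{im\theta}$. We have (see \cite{Wa})
\begin{equation}\label{bes}
|m|+1<z_{m,l}\le C(|m|+l),\qquad z_{m,l+1}-z_{m,l}>\pi .
\end{equation}

\item For a compact operator $M$ we list the eigenvalues $\mu_j(M)$ by
decreasing modulus, and put $\sigma_j(M)=\sum_{l\le j}\log|\mu_l(M)|$,
$\sigma_0=0$. Thus $e^{\sigma_j}$ is the spectral radius of the exterior
power $\Lambda^jM$.
\end{itemize}

\noindent{\it Hardy's inequality.} If $v$ vanishes on the wall, then
$\|v/y\|\le2\|\Nx v\|$.\\

\noindent{\it Lieb-Thirring inequality} (see \cite{Tem}). For an
$L^2$-orthonormal family $e_1,\dots,e_N$ in $H^1_0$,
\begin{equation}\label{LT}
\int\Big(\sum|e_j|^2\Big)^2\le C\sum\|\Nx e_j\|^2 .
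\end{equation}

\noindent Let $S:H\to H$ be the period map of \eqref{a1}-\eqref{a2}; for
steady data any period may be used. It is smooth and compact. By the
Lyapunov dimension $\dim_L\cA$ we mean the least integer $N$ such that
$\sup_\cA\|\Lambda^NDS^k\|<1$ for some $k$.

\begin{theorem}\label{tools} {\rm(i)} (\cite{CI}) $\dim_f\cA\le\dim_L\cA$.

\noindent{\rm(ii)} (\cite{BV}, \cite{Tem}) If $DS$ has $N$ eigenvalues of
modulus greater than one at a fixed point of $S$, then $\cA$ contains an
unstable manifold of dimension at least $N$. In particular
$\dim_H\cA\ge N$.
\end{theorem}

\section{The Upper Bound}

\noindent We include the short argument of \cite{MW1} and \cite{BPS},
in order to check that it covers the class \eqref{class}. Let $R=1$ and
let $\Rey$ be large.

Let $h$ be the harmonic extension of $g$. Then $\psi_0=(r^2-1)h/2$ is
biharmonic and $|\Nx^k\psi_0|\le C_k\Rey\,y^{1-k}$. Take a smooth $\chi$
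equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
$$
b=\Nx^\perp(\chi(y/\delta)\psi_0),\qquad\delta=c_0/\Rey .
$$
This field satisfies \eqref{a2}. By Hardy's inequality, for small $c_0$
and all $v\in H\cap H^1_0$,
\begin{equation}\label{hb}
|((v\cdot\Nx)b,v)|\le C\Rey\,\delta\|v/y\|^2\le\tfrac14\|\Nx v\|^2 .
\end{equation}
The function $\curl\Dx b$ is $O(\Rey\,\delta^{-3})$ and is supported in
$\delta\le y\le2\delta$. Pairing it with the stream function of $v$ gives
$|(\Dx b,v)|\le C\Rey\,\delta^{-1/2}\|\Nx v\|$. Moreover
$\|b\otimes b\|\le C\Rey^2\delta^{1/2}$ and $\|b_t\|+\|f\|\le C$. Hence
$v=u-b$ satisfies
\begin{equation}\label{en}
\frac d{dt}\|v\|^2+\|\Nx v\|^2\le C\,\Rey^3 .
\end{equation}
So $S$ has an absorbing ball and $\cA$ exists. By \eqref{hb} and
\eqref{LT}, for an orthonormal family $e_1,\dots,e_N$ in the domain of $A$,
$$
-\sum((A+B_u)e_j,e_j)\le-\frac12\sum\|\Nx e_j\|^2+C\|\Nx v\|^2
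\le-cN^2+C\|\Nx v\|^2 .
$$
Averaging in time and using \eqref{en}, Liouville's trace formula and
Theorem \ref{tools}, we obtain the following.

\begin{theorem}\label{up} If \eqref{class} holds with $\eta\le1$ and
$\Rey$ is large, then $\dim_f\cA\le\dim_L\cA\le C\,\Rey^{3/2}$.
\end{theorem}

\section{An Unstable Oscillating Layer}

\noindent Let $\mathcal C$ be the complex span of the Stokes layers
$e^{ik\tau-\sqrt{ik}\,y}$, $k\in\Z\setminus\{0\}$, on the half-line $y>0$.
Square roots always have positive real part. A real $V\in\mathcal C$ is a
shear flow in the half-plane, $2\pi$-periodic in the time $\tau$.
Perturbations with stream function $\phi(y,\tau)e^{i\al x}$ obey
\begin{equation}\label{OS}
\phi_\tau+A_\al\phi+\cB_{V(\tau)}\phi=0 .
\end{equation}
In this section the phase space is $H^1_0(0,\infty)$, with the scalar
product $\langle\phi,\chi\rangle=\int\phi'\bar\chi'+\al^2\phi\bar\chi$.
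The Stokes operator $A_\al$ is defined by the form
$\int|\phi''-\al^2\phi|^2$ on $H^2_0$, and
\begin{equation}\label{BV}
\langle\cB_V\phi,\chi\rangle=i\al\int_0^\infty
(V\phi'-V'\phi)\bar\chi'+\al^2V\phi\bar\chi\,dy .
\end{equation}
By Hardy's inequality, $\|\cB_V\|\le\al(\|V\|_\infty+2\|yV'\|_\infty)$.

Floquet instability of the Stokes layer was found numerically in
\cite{BlB}. The following statement suffices for us.

\begin{proposition}\label{flo} There are $\al>0$ and a real
$V\in\mathcal C$ for which \eqref{OS} has a nonzero solution
$e^{\la_0\tau}\phi_0(\tau)$, with $\Re\la_0>0$ and $\phi_0$ of period
$2\pi$.
\end{proposition}

\noindent We take for $V$ a large multiple of a small perturbation of
$$
W(y,\tau)=e^{-y/\sqrt2}\cos(\tau-y/\sqrt2).
$$

\noindent{\bf The frozen inviscid problem.} By \eqref{BV}, the operator
$L_\tau=-\cB_{W(\tau)}$ is the sum of a skew-adjoint and a compact
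operator. Let $\beta(\tau)$ be the largest real part of its spectrum. We
call the eigenvalues with this real part {\it leading}. Inviscid modes of
the Stokes layer were studied in \cite{Cow}.

\begin{lemma}\label{ray} If $\al$ is small, then for every $\tau$ we have
$\beta(\tau)>0$ and the leading eigenvalues are algebraically simple. For
$\tau=0$ there is only one of them.
\end{lemma}

\begin{proof} Write an eigenvalue as $\la=-i\al c$. Then $|c|\le C$ and
$(W-c)(\phi''-\al^2\phi)=W''\phi$. Fix $c_1>0$ and let
$\Im c\ge c_1\al^{2/3}$. For $F=\phi/(W-c)$ the equation becomes
$$
F'=-\al G/(W-c)^2,\qquad G'=-\al(W-c)^2F .
$$
Take the solution with $e^{\al y}F\to1$ at infinity, and put $E(c)=F(0)$.
The eigenvalues correspond to the zeros of $E$. A simple zero gives a
simple eigenvalue, because a generalized eigenfunction would differ from
$\partial_\la\phi$ by a multiple of $\phi$.

Let $Y=10\log(1/\al)$. Since $|W|\le\al^7$ for $y\ge Y$, both $F(Y)$ and
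$G(Y)/c^2$ equal $1+O(\al Y)$. On a unit interval where
$e^{-y/\sqrt2}\approx w$, the integral of $|W-c|^{-2}$ is
$O(1/(w\Im c))$ if $w\gg|c|$, is $O(w^{-1/2}(\Im c)^{-3/2})$ if
$w\approx|c|$, and is $O(|c|^{-2})$ if $w\ll|c|$. Therefore
$$
J:=\al\int_0^Y|W-c|^{-2}dy\le C(|c|^{-1/2}+\al Y|c|^{-2}).
$$
On $[0,Y]$ we have $|G-c^2|\le C\al(1+Y|c|^2)(1+\sup|F|)$. As $|c|^2J$ is
bounded and $\al(1+Y|c|^2)J\to0$, it follows that $F$ is bounded and that,
uniformly as $\al\to0$,
\begin{equation}\label{ev}
E(c)=1+\al c^2\int_0^Y(W-c)^{-2}dy+o(1).
\end{equation}
In particular the zeros stay away from $c=0$.

Regard $W$ as a function on $\R$. It satisfies $W''+\sqrt2W'+W=0$, and
its critical values form a geometric sequence with ratio $-e^{-\pi}$. Near
a critical point $y_*$ with value $W_*$ put
$$
\ell=(4\al)^{1/3},\qquad y=y_*+\ell\xi,\qquad c=W_*(1+\ell^2\zeta/2),
\qquad s=y_*/\ell .
$$
Consider a sequence of zeros with $\al\to0$. Away from the critical points
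the contribution to $J$ is $O(\al^{1/3})$. The contribution of $y_*$ also
tends to zero if $|\zeta|\to\infty$ or $s\to-\infty$, since $|\Im\zeta|$
is bounded below. So, along a subsequence, exactly one critical point
contributes, $\zeta$ converges, and $s$ has a limit in
$\R\cup\{+\infty\}$. By \eqref{ev}, $E$ converges locally uniformly in
$\Im\zeta\ne0$ to
$$
E_s(\zeta)=1+\int_{-s}^\infty(\zeta+\xi^2)^{-2}d\xi .
$$
This function has no multiple non-real zero. Indeed, at such a zero,
integrating the derivative of $\xi(\zeta+\xi^2)^{-2}$ would give
$s(\zeta+s^2)^{-2}=3$. This is impossible for $0\le s\le\infty$. For
$s<0$ it gives $\Re\zeta=-s^2$, and then $\Im E_s(\zeta)\neq0$. By
Hurwitz's theorem, for small $\al$ all zeros of $E$ with
$\Im c\ge c_1\al^{2/3}$ are simple.

Finally, $E_\infty=1+\frac\pi2\zeta^{-3/2}$ vanishes exactly at
$(\pi/2)^{2/3}e^{\pm2\pi i/3}$. So each critical point in a compact subset
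of $(0,\infty)$ produces one eigenvalue, with $\Im c$ asymptotic to a
universal multiple of $|W_*|\al^{2/3}$. There is always a critical point
in $[1,1+\pi\sqrt2]$, which fixes the choice of $c_1$. For $\tau=0$ the
point $y=0$ is not critical, and the first positive critical point gives
the only leading eigenvalue.
\end{proof}

Fix such an $\al$, and let $\Pi_\tau$ be the spectral projection for the
leading eigenvalues. Simple eigenvalues are analytic in $\tau$. Hence
$\beta$ is continuous, and $[0,2\pi]$ is a finite union of closed {\it
regular intervals}, in the interior of each of which $\Pi_\tau$ is
continuous. At an endpoint $b$ its limit is a projection onto a subspace
of the range of $\Pi_b$.\\

\noindent{\bf Slow variation.} Let $\nu\to0$ along a sequence; we pass to
subsequences freely. Call $\delta=\delta_\nu\in\mathcal C$ {\it small} if
\begin{equation}\label{sm}
\sup_\tau\big(\|\delta\|_\infty+\|y\delta'\|_\infty+\|\delta'\|_{L^1}\big)\to0 .
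\end{equation}
Let $\Phi_\delta(b,a)$ be the propagator of \eqref{OS} with
$V=(W+\delta)/\nu$. In the fast time $t=\tau/\nu$ the equation reads
$\phi_t+\nu A_\al\phi+\cB_{W+\delta}\phi=0$.

\begin{lemma}\label{adi} Let $\delta$ be small.

\noindent{\rm(a)} Uniformly for $0\le a\le b\le2\pi$,
\begin{equation}\label{top}
\nu\log\|\Phi_\delta(b,a)\|\le\int_a^b\beta\,d\tau+o(1).
\end{equation}
We call a solution extremal on $[a,b]$ if it grows by the factor
$\exp(\nu^{-1}(\int_a^b\beta+o(1)))$ there.

\noindent{\rm(b)} Let $\phi$ be extremal on $[a,\tau_\nu]$, where
$\tau_\nu\to\tau_0>a$. Then
$\|(1-\Pi_{\tau_0})\phi(\tau)\|=o(\|\phi(\tau)\|)$ as $\nu\to0$ and
$\tau\to\tau_0$. Moreover, for some $\gamma>0$ and all $\tau'\le\tau$ in a
fixed neighborhood of $\tau_0$,
\begin{equation}\label{gro}
\|\phi(\tau')\|\le Ce^{-\gamma(\tau-\tau')/\nu}\|\phi(\tau)\| .
\end{equation}
The same holds for the adjoint equation, with time reversed.

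\noindent{\rm(c)} Equality holds in \eqref{top} on every regular interval.
\end{lemma}

\begin{proof} For fixed $T$, uniformly in $\tau$,
\begin{equation}\label{step}
\|\Phi_\delta(\tau+\nu T,\tau)-e^{TL_\tau}\|\le2+o(1).
\end{equation}
Indeed, freezing the coefficient costs $o(1)$. Then apply Duhamel's
formula, treating the compact part of $L_\tau$ as the perturbation
(compare \cite{ABC}). The unperturbed semigroups are contractions. The
Duhamel integrals converge in norm, because the semigroups and their
adjoints converge strongly as $\nu\to0$.

Fix $\tau_0$, and write $\Pi=\Pi_{\tau_0}$, $\beta_0=\beta(\tau_0)$. In an
equivalent norm, $e^{TL_{\tau_0}}$ is $e^{\beta_0T}$ times an isometry on
the range of $\Pi$. It is $O(e^{\gamma T})$ on the kernel of $\Pi$, with
$0<\gamma<\beta_0$. Take $T$ large, $\tau$ near $\tau_0$, and $\nu$ small.
By \eqref{step}, one step $\Phi_\delta(\tau+\nu T,\tau)$ has the following
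properties. Its norm is at most $Ce^{\beta_0T}$. It maps the cone
$\|(1-\Pi)\phi\|\le\|\Pi\phi\|$ into a cone of aperture
$Ce^{(\gamma-\beta_0)T}$, and there it expands $\|\Pi\phi\|$ by at least
$e^{\beta_0T}/2$. A vector whose image is outside the first cone grows by
at most $Ce^{\gamma T}$.

The first property gives (a), by compactness. By (a), an extremal solution
is extremal on subintervals. So the third property forces it into the cone
at a fixed distance before $\tau_0$. Since $T$ is arbitrary, the second
property gives (b).

For (c), let $a<a'<b'<b$, and start in the range of $\Pi_{a'}$. As
$\Pi_\tau$ is continuous on $[a',b']$, the solution passes from one cone
to the next and is extremal there. If $b'$ is close to $b$, then it lies
in the cone belonging to $b$, and does not decay on $[b',b]$. Letting
$b'\to b$ gives equality on $[a',b]$. An extremal adjoint solution on
$[a',b]$ is continued to $a$ in the same way, using (b).
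\end{proof}

\noindent{\bf The viscous sublayer.} In the situation of (b), put
$t=(\tau-\tau_\nu)/\nu$ and normalize $\phi$ to have norm one at $t=0$.
Along a subsequence,
\begin{equation}\label{lim}
\phi\to\sum_ja_je^{\la_jt}e_j\neq0
\end{equation}
in norm, locally uniformly in $t\in\R$. Here $\la_j=-i\al c_j$ and $e_j$
are the leading eigenvalues and eigenfunctions at $\tau_0$. For an adjoint
solution we get $\bar\chi\to\sum_kb_ke^{-\la_kt}\tilde e_k$, where
$\tilde e_k=e_k/(W-c_k)$. By uniqueness for ordinary differential
equations, $e_j'(0)\ne0$ and $\tilde e_k'(0)\ne0$. Put
$p_j=\sqrt{\la_j+i\al W(0,\tau_0)}$, so that $|\arg p_j|<\pi/4$.

\begin{lemma}\label{sub} We have $\|\phi'\|_\infty\le C\|\phi\|$ for
$|t|\le\nu^{-1/2}$ and, locally uniformly in $Y\ge0$ and $t$,
$$
\phi'(\sqrt\nu\,Y,t)\to\sum_ja_je_j'(0)e^{\la_jt}(1-e^{-p_jY}).
$$
The same holds for $\bar\chi$, with the limit
$\sum_kb_k\tilde e_k'(0)e^{-\la_kt}(1-e^{-p_kY})$.
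\end{lemma}

\begin{proof} Write $\widetilde W=W+\delta$. The function $u=\phi'$
vanishes at $y=0$ and satisfies the momentum equation
$$
u_t-\nu u''+\nu\al^2u+i\al\widetilde Wu=i\al\widetilde W'\phi+Q,\qquad
Q''-\al^2Q=2i\al^3\widetilde W'\phi .
$$
For $u=\bar\chi'$ we have instead
$$
-u_t-\nu u''+\nu\al^2u+i\al\widetilde Wu=Q,\qquad
Q''-\al^2Q=i\al^3\widetilde W'\bar\chi-i\al(\widetilde W'u)' .
$$
In both cases $Q$ decays at infinity and $Q'(0)=-\nu\al^2u'(0)$. The
argument is the same in the two cases, so consider the first. Put
$\mathcal M=\|\phi\|+\|u\|_\infty+\sqrt\nu\|u'\|_\infty$. Solving for $Q$
and using \eqref{sm}, we find
$$
u_t-\nu u''+i\al Wu=\mathcal G_\tau\phi+o(\mathcal M)
$$
uniformly in $y$, where $\mathcal G_\tau$ is a bounded operator from
$H^1_0$ to $C^{1/2}[0,\infty)$ determined by $W(\tau)$. The maximum
principle for $|u|$, and the gradient estimate for the heat equation, give
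\begin{gather*}
\|u(t)\|_\infty\le\|u(t_1)\|_\infty+\int_{t_1}^t\big(C\|\phi\|+o(\mathcal M)\big),\\
\sqrt\nu\|u'(t)\|_\infty\le
C\sup_{[t-1,t]}\big(\|u\|_\infty+\|\phi\|+o(\mathcal M)\big).
\end{gather*}
Take $t_1=-c/\nu$ inside the range of \eqref{gro}. Parabolic smoothing
gives $\mathcal M\le\nu^{-C}\|\phi(t_1)\|$ on $[t_1-1,t_1]$. By
\eqref{gro}, the two inequalities imply
$$
\mathcal M(t)\le C\|\phi(t)\|+C\nu^{-C}e^{\gamma(t-t_1)/2}\|\phi(t_1)\| ,
$$
and this is at most $C\|\phi(t)\|$ for $|t|\le\nu^{-1/2}$.

So $u(\sqrt\nu Y,t)$ is locally precompact. Any limit $U$ vanishes at
$Y=0$, tends to zero uniformly as $t\to-\infty$, and solves
$U_t-U_{YY}+i\al W(0,\tau_0)U=(\mathcal G_{\tau_0}\phi_\infty)(0)$, where
$\phi_\infty$ is the limit in \eqref{lim}. The function
$\phi_\infty'(0,t)$ solves the same differential equation, by the inviscid
momentum equation. The stated formula therefore has all three properties,
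and they determine $U$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flo}] We show that equality holds
in \eqref{top} on $[0,2\pi]$ for some small $\delta$, by adding one
regular interval at a time. Suppose that $\delta$ gives equality on
$[0,a]$, and let $[a,b]$ be regular. Take a solution $\phi$ that is
extremal on $[0,a]$ and an adjoint solution $\chi$ that is extremal on
$[a,b]$, with $\|\phi(0)\|=\|\chi(b)\|=1$. Let the maximum $\mathfrak m$
of $\|\phi\|\|\chi\|$ on $[0,b]$ be attained at $\tau_\nu\to\tau_0$. By
Lemma \ref{adi}(a), $\nu\log\mathfrak m\to\int_0^b\beta$, and $\phi$ and
$\chi$ are extremal on $[0,\tau_\nu]$ and $[\tau_\nu,b]$, respectively.
If $\tau_0$ is $0$ or $b$, equality on $[0,b]$ follows from \eqref{gro}.

Otherwise Lemma \ref{sub} applies to both solutions. Suppose first that
$a_jb_k\ne0$ only for one pair, and that $j=k$. As $\la_j$ is simple, the
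conserved pairing $\langle\phi,\chi\rangle$ has modulus at least
$c\,\mathfrak m$, and we are done. In the remaining case, consider the
numbers $\Im(\la_k-\la_j)$ over the pairs with $a_jb_k\ne0$. Their maximum
and their minimum are each attained at exactly one pair, and one of these
two values, $\omega$, is nonzero. Fix that pair. Take
$h\in C_0^\infty(\R\setminus\{0\})$ equal to $1$ at $\omega$ and to $0$ at
the other numbers, and put
$$
\delta_1=\nu\sum_lh(\nu l)\,e^{il(\tau-\tau_\nu)-\sqrt{il}\,y}\in\mathcal C .
$$
By Poisson's formula, $\delta_1$ is the periodization in $t$ of the
rapidly decreasing function $\int h(\xi)e^{i\xi t-\sqrt{i\xi}\,Y}d\xi$. In
particular $\delta+\eb\delta_1$ is small for $|\eb|\le\nu$. We have
$$
\frac d{d\eb}\Big|_{\eb=0}\langle\Phi_{\delta+\eb\delta_1}(b,0)\phi(0),\chi(b)\rangle
=-\int\langle\cB_{\delta_1}\phi,\chi\rangle\,dt .
$$
Since $\|\phi\|\|\chi\|\le\mathfrak m$ everywhere, the times
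$|t|>\nu^{-1/2}$ contribute $O(\nu\mathfrak m)$. By \eqref{BV}, Lemma
\ref{sub} and dominated convergence, the integral divided by
$\sqrt\nu\,\mathfrak m$ tends to $2\pi i\al\,a_jb_ke_j'(0)\tilde e_k'(0)I$.
Here, with $\varkappa=\sqrt{i\omega}$, $p=p_j$, $q=p_k$ and
$\Psi(Y)=\int_0^Y(1-e^{-pY'})dY'$,
\begin{align*}
I&=\int_0^\infty e^{-\varkappa Y}(\Psi'+\varkappa\Psi)(1-e^{-qY})\,dY\\
&=\frac{2p}{\varkappa(\varkappa+p)}
-\frac{p(2\varkappa+q)}{(\varkappa+q)^2(\varkappa+p+q)} .
\end{align*}
The numbers $\varkappa,p,q$ lie in the sector $|\arg|\le\pi/4$. Hence
$|\varkappa+q|>|\varkappa|$, $|\varkappa+p+q|>|\varkappa+p|$ and
$|2\varkappa+q|\le2|\varkappa+q|$, and so $I\ne0$. By Cauchy's estimate,
$\|\Phi_{\delta+\eb\delta_1}(b,0)\|\ge c\nu^{3/2}\mathfrak m$ for some
$|\eb|=\nu$. This gives equality on $[0,b]$ and completes the induction.

Next we make $\delta$ real. The function
$$
\zeta\mapsto\nu\log\|\Phi_{\Re\delta+\zeta\Im\delta}(2\pi,0)\|-\int_0^{2\pi}\beta
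$$
is subharmonic, is at most $o(1)$ for $|\zeta|\le2$, and is $o(1)$ at
$\zeta=i$. By the two constants theorem in the upper half-disc, its
maximum on $[-2,2]$ tends to zero.

For the resulting real $\delta$, let $M=\Phi_\delta(2\pi,0)$. Lemma
\ref{adi}(b) shows that $(1-\Pi_0)M$ and $M(1-\Pi_0)$ are $o(\|M\|)$. As
$\Pi_0$ has rank one, a subsequence of $M/\|M\|$ converges to a nonzero
multiple of $\Pi_0$. So for small $\nu$ the operator $M$ has an eigenvalue
of modulus at least $c\|M\|>1$.
\end{proof}

\section{Steady Flows and Their Spectra}

\noindent Fix $\al$, $\la_0$ and $V=\sum_jV_je^{ij\tau-\sqrt{ij}\,y}$ as
in Proposition \ref{flo}. A fluid that rotates quickly past a steady
pattern on the wall sees that pattern as an oscillation in time. To use
this we work in the disc $D_R$, where
$$
R=n/\ka,\qquad 0<\ka\ll1,\qquad n\in\mathbb N,\quad n\ge1/\ka ,
$$
and put $\tau=n\theta$. The scaling $u\mapsto Ru(Rx,R^2t)$ takes us back
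to $D$. Unless stated otherwise, constants are independent of $\ka$ and
$n$, and $o(1)$ refers to $\ka\to0$, uniformly in $n$.

\begin{lemma}\label{flow} For small $\ka$ there is a smooth family
$u_s=x^\perp/n+U_s$, $0\le s\le1$, of smooth steady solutions in
$\overline{D_R}$ with no force. They are tangent to the wall and invariant
under rotation by $2\pi/n$. Moreover $U_0=0$ and
\begin{equation}\label{U}
|\curl U_s|\le Ce^{-y/4},\qquad|U_s|\le Ce^{-\ka y/2},\qquad
\|U_s-sVe_\theta\|_\infty=o(1).
\end{equation}
\end{lemma}

\begin{proof} We must solve $\zeta_\tau-\Dx\zeta=-\dv(U\zeta)$, where
$U=\Nx^\perp\psi$, $\Dx\psi=\zeta$, and $\psi=0$ on the wall. Write
$\zeta=\sum\zeta_j(r)e^{ij\tau}$, and use the norm
$\sum(1+|j|)|\zeta_j|_*$, where $|\zeta_j|_*=\sup e^{y/4}|\zeta_j|$. For
$m=|j|n\ne0$,
\begin{equation}\label{BS}
\psi_j(r)=-\frac1{2m}\int_0^R\Big(\frac{r_<}{r_>}\Big)^m
\Big(1-\Big(\frac{r_>}R\Big)^{2m}\Big)\zeta_j(\rho)\rho\,d\rho ,
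\end{equation}
where $r_<$ and $r_>$ are the smaller and the larger of $r$ and $\rho$.
Also $r\psi_0'=\int_0^r\zeta_0\rho\,d\rho$. Hence the $j$-th mode of $U$
is at most $Ce^{-\ka y/2}|\zeta_j|_*$, and its radial component is at most
$C\min(1,\ka|j|)|\zeta_j|_*$.

Let $G_j$ be the fundamental solution of $ij-\Dx$ in $\R^2$, $j\ne0$. Then
$$
\int e^{|x|/4}|G_j|\le C|j|^{-1},\qquad\int e^{|x|/4}|\Nx G_j|\le C|j|^{-1/2}.
$$
With $d\ell$ the arc length on the wall, put
$\zeta^0=\sum2ijV_j\,G_j*(e^{ij\tau}d\ell)$. It solves
$\zeta_\tau=\Dx\zeta$ in $D_R$. The integral of $G_j$ along a line at
distance $y$ is $e^{-\sqrt{ij}\,y}/(2\sqrt{ij})$. So by dominated
convergence $\zeta^0=-V_y+o(1)$ in our norm.

Define a quadratic map $\mathcal Q$ as follows. For $j\ne0$ its $j$-th
mode is $-G_j*\dv$ applied to the $j$-th mode of $U\zeta$, extended by
zero. Its zeroth mode is $\int_0^r(U_r\zeta)_0\,d\rho$. A solution of
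$\zeta=s\zeta^0+\mathcal Q(\zeta)$ solves our equation in $D_R$.

The associated bilinear map has norm $O(\ka^{1/2})$. For the radial part
of $U\zeta$ this follows from the bound on $\Nx G_j$ and from
$\min(1,\ka|j|)\le(\ka|j|)^{1/2}$. On the angular part in $r>R/2$, the
divergence is multiplication by a factor of size at most $2\ka|j|$, and we
use the bound on $G_j$. In $r<R/2$ we use the bound on $\Nx G_j$ and
$e^{-\ka y/2}\le e^{-n/4}\le C\ka$. The contraction principle gives a real
solution $\zeta=s\zeta^0+O(\ka^{1/2})$, smooth in $s$. Its non-radial part
solves a transmission problem for the Laplacian across the wall, with
smooth jump data. By elliptic regularity $\zeta$ is smooth in
$\overline{D_R}$.

Finally, for fixed $j$, \eqref{BS} shows that $\psi_j'$ differs from
$\int_0^r\zeta_j\,d\rho$ by $o(1)$, uniformly in $r$. This gives the last
estimate in \eqref{U}.
\end{proof}

\noindent The linearization at $u_s$ is
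$\cL_s=-(A+\partial_\tau+B_{U_s})$, where $\partial_\tau$ acts as $im/n$
on $H_m$. It preserves each of the $n$ classes $\bigoplus_jH_{m+jn}$.\\

\noindent{\bf Unstable modes.} Here $\tau$ plays the role of time, as in
Howland's treatment of periodic problems \cite{Ho}.

\begin{lemma}\label{fast} For small $\ka$, the operator $\cL_1$ has at
least $n$ eigenvalues with $\Re\la\ge\frac12\Re\la_0$.
\end{lemma}

\begin{proof} Each class contains an $m$ with $|m/R-\al|\le\ka$. Put
$\la=\mu-im/n$, $\Re\mu>0$. For a square integrable matrix field $F$ in
this class, define
$$
\mathcal K(\mu)F=U_1\otimes v+v\otimes U_1,\qquad
v_j=-(A+ij+\mu)^{-1}P\dv F_j ,
$$
where $j$ labels the angular wavenumber $m+jn$. If $1-\mathcal K(\mu)$ has
a kernel, then $\la$ is an eigenvalue. Taking polar components multiplied
by $\sqrt{r/R}$, we regard $\mathcal K$ as an operator on
$\ell^2(\Z;L^2(0,\infty))$. Let $\mathcal K_\infty(\mu)$ be defined by the
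same formulas on the half-line, with the Stokes operator at wavenumber
$\al$ for every $j$, and with the shear flow $V$.

We claim that $\mathcal K-\mathcal K_\infty=o(1)$ in norm, locally
uniformly in $\mu$. The map $F_j\mapsto v_j$ has norm
$O((1+|j|)^{-1/2})$. So we may keep finitely many $j$, and by \eqref{U} we
may replace $U_1$ by $Ve_\theta$. For fixed $j$ we have $(m+jn)/R\to\al$.
If $F_j$ converges weakly along a sequence $\ka\to0$, then $v_j$ is
bounded in $H^1$. By the weak form of its equation, it converges in
$L^2_{\rm loc}[0,\infty)$ to the solution of the half-line problem. As $V$
decays, $Vv_j$ converges strongly. This proves the claim, and the same
reasoning shows that $\mathcal K_\infty$ is compact.

The analytic family $1-\mathcal K_\infty(\mu)$ is invertible for large
real $\mu$. It has a kernel at $\mu=\la_0$, as one sees by expanding
$\phi_0$ in a Fourier series. So it is invertible on a small circle around
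$\la_0$, and has a singular point inside. By the operator Rouch\'e theorem
\cite{GS}, every analytic family of the form identity plus compact that is
close enough to it on this circle also has a singular point inside.
\end{proof}

\noindent{\bf Interior modes.} We must also check that the layer does not
destroy the weakly damped modes.

\begin{lemma}\label{slow} Fix a small $\ka$. There is $\eb_0>0$ such that,
for all large $n$ and all $s\in[0,1]$, the following holds.

\noindent{\rm(a)} $\cL_s$ has no eigenvalue in the set
$$
\{\Re\la\ge0,\ |\Im\la|\le\tfrac14\}\cup
\{\Re\la\ge-R^{-1/2},\ |\Im\la|=\tfrac14\}.
$$

\noindent{\rm(b)} For every integer $1\le K\le\eb_0R^{3/4}$, it has at
least $K^2$ eigenvalues with $\Re\la\ge-CK^2/R^2\ge-\frac12R^{-1/2}$.
\end{lemma}

\begin{proof} Represent a class by $|m|\le n/2$, and write $U=U_s$. For
$v=\sum v_j$, $v_j\in H_{m+jn}$, put $\hat v=v-v_0$ and
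$\|v\|_+^2=\|\Nx v\|^2+\sum|j|\|v_j\|^2$. We first show that
\begin{equation}\label{fs}
|(B_Uv,z)|\le o(1)\|v\|_+\|z\|_+ .
\end{equation}
In $r>R/2$ the radial component of $v_j$ is at most $2\ka(1+|j|)$ times
its stream function. Use this and Hardy's inequality for
$|j|\le\ka^{-2/3}$, and use $\|v_j\|\le\ka^{1/3}\|v_j\|_+$ for the other
$j$. We get
\begin{equation}\label{rad}
\|e^{-y/16}v_r\|\le C\ka^{1/3}\|v\|_+,\qquad\|e^{-y/16}v\|\le C\|v\|_+ .
\end{equation}
Here and below the region $r<R/2$ is negligible, because of the weights.

For the pairs $(v,\hat z)$ and $(v_0,z_0)$ we use the second formula in
\eqref{forms}. Each term of $v^\perp\cdot\bar z$ has a radial factor, so
\eqref{U} and \eqref{rad} control the part with $\curl U$. In the other
part, for the pair $(v,\hat z)$, we replace $U$ by $sVe_\theta$ at the
cost $o(1)\|\Nx v\|\|\hat z\|$. Only the radial component of $\hat z$ then
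remains. For the pair $(v_0,z_0)$ only the zeroth mode of $U$ contributes.
It is angular and $O(e^{-y/4})$, so again \eqref{rad} applies. For the
pair $(\hat v,z_0)$ we use the first formula in \eqref{forms} and replace
$U$ by $sVe_\theta$. Each remaining term contains either $\hat v_r$ or
$r^{-1}\partial_\theta z_0=O(\ka|z_0|)$. This proves \eqref{fs}.

The operator $A+\partial_\tau+\la$ is normal; let $\cN$ be its modulus.
If $\cN$ is invertible and $\|\cN^{-1/2}B_U\cN^{-1/2}\|<1$, then $\la$ is
not an eigenvalue. Let $\Re\la\ge-R^{-1/2}$ and $|\Im\la|\le\frac14$. For
$j\ne0$ we have $\cN\ge c(A+|j|)$. For $j=0$ and $\la$ as in (a), we have
$\cN\ge cA$. Indeed, this is clear unless $\Re\la<0$ and the Stokes
eigenvalue is below $2R^{-1/2}$. In that case $|m|/n\le2R^{-1/4}/\ka$ by
\eqref{bes}, and so $\cN\ge\frac15$. Thus \eqref{fs} gives (a).

For (b), let $|m|\le K$, and let $z_*\le CK$ be the midpoint of $z_{m,K}$
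and $z_{m,K+1}$. Consider the segment $\Re\la=-z_*^2/R^2$,
$|\Im\la|\le\frac14$. Let $v^\flat$ be the component of $v$ along the
Stokes eigenfunctions in $H_m$ with $z_{m,l}\le2z_*$. As before,
$\|v-v^\flat\|_+\le C\|\cN^{1/2}v\|$. Put
$[v]=\|e^{-\ka y/4}v\|+\|e^{-\ka y/4}\Nx v\|$. Then
$$
|(B_Uv,z)|\le C[v][z],\qquad[v]\le C_\ka\|\Nx v\| .
$$
Let $e$ be one of these eigenfunctions, with $\|e\|=1$ and
$k=z_{m,l}/R\le CR^{-1/4}$. Its stream function and vorticity satisfy
$\Dx\psi=\omega$, $\Dx\omega=-k^2\omega$ and $\|\omega\|=k$. The Bessel
formulas give, on the wall,
$$
\psi=\psi_r=0,\qquad|\omega|=k/(\sqrt\pi R),\qquad
|\omega_r|=|m\omega|/R\le k|\omega| .
$$
Integrating the radial equations inward, we get
$|e|+|\Nx e|\le C(1+y)e^{Cky}k/R$ for $y\le R/2$. Hence
$[e]^2\le C_\ka k^2/R$ for large $n$. By the Cauchy-Schwarz inequality and
\eqref{bes},
$$
[v^\flat]^2\le\frac{C_\ka}R\sum_{z_{m,l}\le2z_*}
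\frac{z_{m,l}^2}{|z_{m,l}^2-z_*^2|}\,\|\cN^{1/2}v\|^2
\le C_\ka R^{-1/4}\log R\,\|\cN^{1/2}v\|^2 .
$$
Together with \eqref{fs}, this excludes eigenvalues on the segment for
large $n$. So the number of eigenvalues of the class in the rectangle
$-z_*^2/R^2<\Re\la<0$, $|\Im\la|<\frac14$ does not depend on $s$. For
$s=0$ it equals $K$. Summing over $|m|\le K$ gives (b).
\end{proof}

Fix $\ka$ so that the three lemmas hold. Given a large $\Rey$, take
$n=\lfloor\ka^2\Rey/2\rfloor$. After scaling to $D$, the wall velocity of
each $u_s$ is at most $R(\ka^{-1}+C)\le\Rey$. Take
$K=\lfloor\eb_1R^{3/4}\rfloor$ with a small fixed $\eb_1$, and put
\begin{equation}\label{N}
N=K^2\ge c\,\Rey^{3/2}.
\end{equation}
By Lemmas \ref{fast} and \ref{slow},
\begin{equation}\label{vol}
\sigma_N(e^{\cL_1})\ge\tfrac12n\Re\la_0-CK^4/R^2
\ge\big(\tfrac12\ka\Re\la_0-C\eb_1^4\big)R>0 .
\end{equation}
By concavity, $\sigma_j(e^{\cL_1})>0$ for $1\le j\le N$. In view of
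Theorem \ref{tools}, we have proved the following.

\begin{theorem}\label{steady} For every large $\Rey$ there is a smooth
steady wall velocity with $|g|\le\Rey$ such that, with $f=0$,
$$
\dim_L\cA\ge c\,\Rey^{3/2},\qquad\dim_H\cA\ge c\,\Rey .
$$
\end{theorem}

\section{Perturbations of the Linearized Flow}\label{sctrl}

\noindent From now on the disc $D_R$ is fixed. Let $u(t)$, $0\le t\le T$,
be a smooth divergence free field tangent to the wall. Denote by $\Phi(w)$
the propagator over $[0,T]$ of
\begin{equation}\label{lin}
v_t+Av+B_{u+w}v=0 .
\end{equation}
It is compact. Both it and its adjoint are injective, by backward
uniqueness \cite{Tem}.

\begin{definition} A {\it control} is a function $w(t)$ whose values are
smooth divergence free fields vanishing on the wall. We require that, in
every $C^k$ norm, it is Lipschitz in $t$ and has one-sided derivatives at
all times. It is {\it rich} if there are a time interval and a $C^1$-dense
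subset of $\mathcal V$ with the following property: for each $w^0$ in the
subset, $w_t$ jumps by a nonzero multiple of $w^0$ at a dense set of times
in the interval.
\end{definition}

Any control becomes rich after adding an arbitrarily small series
$\sum\eb_lh_l(t)w_l$, where $w_l\in\mathcal V$ and the $h_l$ have single
corners at suitable distinct times. Richness is preserved by adding
controls that are smooth in time. Rich controls are analogous to the
universal nonsingular controls of \cite{So}.

\begin{proposition}\label{fra} Let $w$ be rich, and let $(e_a)$ and
$(e_b^*)$ be two finite linearly independent families in $H$. Then the
differential at $w$ of the matrix $\big((\Phi(w)e_a,e_b^*)\big)_{a,b}$ is
onto, even when restricted to finite sums of controls $h(t)w^0$ with
$h\in C_0^\infty(0,T)$ and $w^0\in\mathcal V$.
\end{proposition}

\begin{proof} Suppose not. Then there are solutions $v_1,\dots,v_d$ of
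\eqref{lin} and solutions $z_1,\dots,z_d$ of its adjoint, $d\ge1$, such
that the functional
$$
X_t(Y)=\sum_j(Yv_j(t),z_j(t))
$$
vanishes at $Y=B_{w^0}$ for all $w^0\in\mathcal V$ and $0<t<T$. By
backward uniqueness each family is linearly independent at every time.

{\it Step 1: $X_t$ vanishes on the Lie algebra generated by the
$B_{w^0}$, for $t$ in the interval of richness.} These operators and their
adjoints map fields that are smooth in the open disc to fields that are
smooth in the closed disc. By parabolic regularity applied to the time
derivative of \eqref{lin}, the $v_j$ and $z_j$ are $C^1$ in $t\in(0,T)$
with values in the domain of $A$ and in $C^\infty_{\rm loc}$. If
$X_t(Y)\equiv0$, then differentiation gives
$$
X_t([B_{w(t)},Y])=F(t),
$$
where $F$ collects the terms with $A+B_u$ and is $C^1$. Compare the right
and left derivatives at a time where $w_t$ jumps by a multiple of $w^0$.
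This gives $X_t([B_{w^0},Y])=0$ at that time. By density the same holds
for all $t$ and $w^0$, and the claim follows by induction. Fix such a $t$
and write $X=X_t$.

{\it Step 2.} Let $\Sigma$ be the plane of symmetric traceless
$2\times2$ matrices. For a smooth compactly supported field $c(x)$ of
linear maps $\R^2\to\Sigma$, put $Y_cv=-P\dv(cv)$. We claim that
\begin{equation}\label{cc}
X([Y_c,Y_{c'}])=0\quad\text{for all }c,c' .
\end{equation}
For $a\in C_0^\infty$ and a unit vector $\xi$, let
$w_1=\Nx^\perp(a\cos k\xi\cdot x)$ and $w_2=\Nx^\perp(a\sin k\xi\cdot x)$.
As $k\to\infty$,
$$
B_{w_1}v=-k^2a\,(v\cdot\xi)\cos(k\xi\cdot x)\,\xi^\perp+O(k)\quad\text{in }L^2,
$$
and the same holds for $w_2$ with the sine. By \eqref{forms},
$$
k^{-3}([B_{w_1},B_{w_2}]v,z)\to
-2\int a^2(v\cdot\xi)\,(\xi^\perp\otimes\xi^\perp):\Nx z .
$$
(This is a form of the anisotropic kinetic alpha effect of \cite{FSS}.)
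Let $\vartheta$ be the angle of $\xi$. The four products of
$\cos\vartheta,\sin\vartheta$ with $\cos2\vartheta,\sin2\vartheta$ are
linearly independent, and the squares $a^2$ span $C_0^\infty$. So every
$Y_c$ is a limit of elements of the Lie algebra, in the sense of matrix
elements between fields smooth in the open disc. Taking this limit in one
entry of a commutator, and then in the other, proves \eqref{cc}.

{\it Step 3.} Off the support of $c$ we have
$$
Y_cv(x)=\int\Gamma(x,x')c(x')v(x')\,dx',\qquad
\Gamma(x,x')\varsigma=\Nx_x^\perp\big(\varsigma:\Nx_{x'}\Nx_{x'}^\perp G(x,x')\big),
$$
where $G$ is the Dirichlet Green function of $-\Dx$ and
$\varsigma\in\Sigma$. Near the diagonal $\Gamma:\Sigma\to\R^2$ is
invertible and of size $|x-x'|^{-3}$. For fixed $x'$, both
$\Gamma(\cdot,x')$ and $\Gamma(x',\cdot)$ vanish only on a discrete set,
since they are built from gradients of nonconstant harmonic functions. Put
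$$
\mathbf k(x,x')\varsigma=\sum_jv_j(x)\,(\varsigma:\Nx z_j(x')).
$$
For disjoint supports,
$X(Y_{c'}Y_c)=\iint\tr\big(c'(x')\Gamma(x',x)c(x)\mathbf k(x,x')\big)$.
Therefore \eqref{cc} gives
$$
\Gamma(x',x)\,c\,\mathbf k(x,x')=\mathbf k(x',x)\,c\,\Gamma(x,x')
$$
for all $x\ne x'$ and all linear maps $c:\R^2\to\Sigma$. Fix $x'$. Taking
$c$ of rank one, we see that off a discrete set
$\mathbf k(x,x')=\varrho(x)\Gamma(x,x')$, with a smooth scalar $\varrho$.
Both $\mathbf k$ and $\Gamma$ are divergence free in $x$, so
$\Gamma^T\Nx\varrho=0$. By analyticity $\Gamma$ is invertible on a dense
set, so $\varrho$ is constant. Since $\mathbf k$ is bounded near $x'$,
this constant is zero.

Thus $\mathbf k\equiv0$. As the $v_j$ are independent, each $z_j$ has zero
symmetric gradient. As it vanishes on the wall, $z_j=0$. This is a
contradiction.
\end{proof}

\section{The Lower Bound on the Dimension of the Global Attractor}

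\noindent Keep $u_s$ and $N$ from Section 5, and fix $\eb>0$.

\begin{definition} A {\it path} of duration $T$ consists of a smooth
function $s:[0,T]\to[0,1]$, constant near the endpoints, and a control
$w$, vanishing near the endpoints, such that
$$
\sup|s'|<\eb,\qquad\sup\big(\|w\|_{C^2}+\|w_t\|_{C^0}\big)<\eb .
$$
Its propagator is that of \eqref{lin} with $u=u_{s(t)}$. The path is {\it
closed} if $s(0)=s(T)$, and is a {\it loop} if $s(0)=s(T)=1$. The {\it
graph} of a closed path with propagator $M$ is the concave sequence
$\sigma_j(M)/T$, $0\le j\le N$.
\end{definition}

\noindent We identify a path with its propagator, so that concatenation
becomes a product. Our aim is a loop whose graph is nearly a line of
positive slope.\\

\noindent{\bf Moving the multipliers.}

\begin{lemma}\label{move} Let $M$ be a rich closed path with
$\mu_N(M)\ne0$. There is a rich closed path with the same endpoints, with
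graph arbitrarily close to that of $M$, whose first $N$ eigenvalues are
real and satisfy
\begin{equation}\label{simple}
\mu_1>\dots>\mu_N>|\mu_{N+1}| .
\end{equation}
If $|\mu_i(M)|=|\mu_{i+1}(M)|$ for some $i<N$, there is also one with
\begin{equation}\label{pair}
\mu_{i+1}=\bar\mu_i\notin\R,\qquad|\mu_{i-1}|>|\mu_i|>|\mu_{i+2}| ,
\end{equation}
where the first inequality is omitted for $i=1$.
\end{lemma}

\begin{proof} Let $\Pi$ be the spectral projection for the eigenvalues of
modulus at least $|\mu_N|$. A nearby operator has a nearby invariant
subspace, which $\Pi$ identifies with the range of $\Pi$. The matrix of
the restriction depends smoothly on the operator, with differential
$M'\mapsto\Pi M'\Pi$. By Proposition \ref{fra}, every nearby real matrix
is obtained by a small change of the control.

Using the real Jordan form, choose a nearby diagonalizable matrix whose
eigenvalues have the same moduli and have arguments in $\pi\mathbb Q$.
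A power of the new path then has a diagonalizable restriction with
positive eigenvalues. Apply the same perturbation argument to this power.
We can separate its eigenvalues on the real axis. In the second case we
can also insert a small rotation in the positions $i$ and $i+1$.
\end{proof}

\begin{lemma}\label{cross} For each $1\le i<N$ there is a closed path
satisfying \eqref{pair}.
\end{lemma}

\begin{proof} Choose $T\le1$ so small that $T|\Im\la|<1$ for all $s$ and
all eigenvalues of $\cL_s$ with $\Re\la\ge-R^{-1/2}$. Let $M_s$ be the
path of duration $T$ with constant $s$ and with a fixed rich control $w$.
As $w\to0$, we have $M_s\to e^{T\cL_s}$ uniformly in $s$. Put
$\rho=\exp(-TR^{-1/2})$.

For small $w$, Lemma \ref{slow} shows that $|\mu_N(M_s)|>\rho$, and that
no eigenvalue with $|\mu|\ge\rho$ lies on the boundary of the sector
$|\arg\mu|<T/4$. For $s=0$ all such eigenvalues lie in the sector, by
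\eqref{bes}. For $s=1$ those in the sector have modulus less than one,
while $|\mu_1|>1$ by Lemma \ref{fast}. So the number of
$\mu_1,\dots,\mu_i$ in the sector is different for $s=0$ and $s=1$. It
would be constant if $|\mu_i|>|\mu_{i+1}|$ held for all $s$. Hence Lemma
\ref{move} applies to some $M_s$.
\end{proof}

\noindent{\bf Averaging two neighboring exponents.}

\begin{lemma}\label{mix} Let $M$ be a loop satisfying \eqref{simple}, and
let $1\le i<N$. There is a loop $Z$ such that, as $k\to\infty$,
\begin{gather*}
\sigma_j(M^kZ)\le k\sigma_j(M)+O(1)\quad(j<N),\qquad
\sigma_N(M^kZ)=k\sigma_N(M)+O(1),\\
\sigma_i(M^kZ)\le\tfrac k2\big(\sigma_{i-1}(M)+\sigma_{i+1}(M)\big)+O(1).
\end{gather*}
\end{lemma}

\begin{proof} Form the $N\times N$ matrix of $Z$ between the first $N$
eigenvectors of $M$ and the dual eigenvectors of $M^*$. Let $d_j(Z)$ be its
leading principal minor of order $j$. Equivalently,
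$d_j(Z)=\tr(P_j\Lambda^jZ)$, where $P_j$ is the leading rank one spectral
projection of $\Lambda^jM$. We look for a loop with
\begin{equation}\label{min}
d_i(Z)=0,\qquad d_N(Z)\ne0 .
\end{equation}

Let $Q$ be the closed path of Lemma \ref{cross}. Take a rich loop $Z_0$, a
rich path $Z_1$ from $1$ to the endpoint of $Q$, and a rich path $Z_2$
back. By \eqref{pair}, $\Lambda^iQ$ has exactly two eigenvalues of maximal
modulus, $\zeta$ and $\bar\zeta$, and they are simple and non-real. Thus
$$
d_i(Z_2Q^lZ_1Z_0)=\Re(a\zeta^l)+o(|\zeta|^l),\qquad l\to\infty .
$$
The coefficient $a$ is a product of two determinants, one in matrix
elements of $Z_1$ and one in matrix elements of $Z_2$. Neither is the zero
polynomial, since $Z_0$ is injective. By Proposition \ref{fra} we may
assume that $a\ne0$. Then $d_i(Z_2Q^lZ_1Z_0)$ takes both signs.

Any two loops can be joined by a norm continuous family of loops: shrink
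$s-1$ and $w$ to zero, and change the duration. Hence $d_i(Z'Z_0)=0$ for
some loop $Z'$. The loop $Z'Z_0$ is rich. Since $i<N$, invertible matrices
are dense among those whose leading minor of order $i$ vanishes. One more
application of Proposition \ref{fra} gives \eqref{min}.

Now $e^{-k\sigma_j(M)}\Lambda^jM^k\to P_j$ for $j\le N$. This gives the
first assertion, and the second because $d_N(Z)\ne0$. For $j=i$ the error
is $O((\mu_{i+1}/\mu_i)^k)$, and $(P_i\Lambda^iZ)^2=0$ by \eqref{min}.
Therefore
$$
\big\|\big(\Lambda^i(M^kZ)\big)^2\big\|\le Ce^{2k\sigma_i(M)}(\mu_{i+1}/\mu_i)^k
=Ce^{k(\sigma_{i-1}(M)+\sigma_{i+1}(M))},
$$
which gives the third.
\end{proof}

\begin{theorem}\label{low} There is an absolute constant $c>0$ such that,
for every large $\Rey$ and every $\eta>0$, there are smooth time-periodic
data satisfying \eqref{class} for which
$$
\dim_H\cA\ge c\,\Rey^{3/2}.
$$
\end{theorem}

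\begin{proof} Put $b=\frac12\sigma_N(e^{\cL_1})$, which is positive by
\eqref{vol}. Consider the loops whose graph ends above $b$, that is,
$\sigma_N/T>b$. The constant loop is one of them. Their graphs are
nonnegative by concavity, and are bounded above by the energy estimate.
In the closure of the set of these graphs, choose
$(\gamma_0,\dots,\gamma_N)$ with the least sum.

We claim that $\gamma$ is linear. Otherwise
$2\gamma_i>\gamma_{i-1}+\gamma_{i+1}$ for some $1\le i<N$. Take one of our
loops with graph very close to $\gamma$, make it rich, and arrange
\eqref{simple} by Lemma \ref{move}. Its graph still ends above $b$. For
large $k$ so does the graph of the loop $M^kZ$ of Lemma \ref{mix}, and
this graph has a smaller sum than $\gamma$. This is a contradiction.

Thus $\gamma_N-\gamma_{N-1}=\gamma_N/N\ge b/N>0$. Any loop with graph
close enough to $\gamma$ has $|\mu_N|>1$. Extend such a loop periodically
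and mollify $w$ in time; the strict inequality persists. The field
$u=u_{s(t)}+w(t)$ is then a smooth periodic solution of the Navier-Stokes
system, with the wall velocity of $u_{s(t)}$ and the force
$$
f=s'\partial_su_s+w_t-\Dx w+(u_s\cdot\Nx)w+(w\cdot\Nx)(u_s+w).
$$
Scale back to the unit disc. Then $|g|\le\Rey$, and $|g_t|+|f|$ is at most
$\eb$ times a constant depending only on $\Rey$. So \eqref{class} holds
for small $\eb$, while $N$ does not depend on $\eb$. The period map has a
fixed point with at least $N$ eigenvalues outside the unit circle. Theorem
\ref{tools} and \eqref{N} complete the proof.
\end{proof}

\begin{remark} A bound linear in a Reynolds number is stated for pullback
attractors in \cite[Remark 2.18]{YQML}. With $\Rey$ defined as here, and
with constants depending only on the domain, a linear bound is false for
periodic data by Theorem \ref{low}. By Theorem \ref{steady}, it cannot be
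derived from volume contraction even for steady data.
\end{remark}

\begin{remark} Two questions remain open. The first is whether the fractal
dimension reaches the order $\Rey^{3/2}$ for exactly steady data. Our
proof needs the modulation, and gives no control of its period. The second
concerns data $g=\Rey\,g_0$ with one fixed smooth profile $g_0$. Our wall
velocities vary on the scale $1/\Rey$, as the $L^\infty$ theory of
\cite{BPS} allows, and we prove no lower bound for a fixed profile.
\end{remark}

\end{document}
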